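\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin={2cm,2cm},vmargin={3cm,2.5cm}]{geometry}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Uniform discretization of concentration operators]{Uniform discretization of concentration operators on reproducing kernel Hilbert spaces}
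\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the concentration operators of an arbitrary reproducing kernel Hilbert space can be discretized without distorting their spectral profile. Given a family of domains of Vapnik--Chervonenkis dimension $v$, there is a single sampling set, with oversampling rate $O(v\tau\log(v\tau))$, whose frame multipliers reproduce all eigenvalues in $[1/\tau,1-1/\tau]$, for all domains in the family, with small relative error. No decay or smoothness of the kernel is needed, and the constants are absolute. For each $v\ge2$ the rate is optimal as $\tau\to\infty$, and for families of infinite dimension no such rate exists.

The main step is a common extension, up to logarithmic factors, of the Marcus--Spielman--Srivastava theorem and the Vapnik--Chervonenkis theorem: positive operators of small trace and bounded sum admit one choice of signs that balances the partial sums over all sets in the family, with a bound independent of the number of operators and of the dimension of the space.
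\end{abstract}
\maketitle

\section{Introduction}

\subsection{Concentration operators}
Let $\hh\subset L^2(X,\mu)$ be a reproducing kernel Hilbert space (RKHS), with orthogonal projection $P$ and kernel normalized by $K(x,x)=1$. The \emph{concentration operator} of a domain $\Omega\subset X$ is
\begin{equation}\label{eq_co}
T_\Omega f=P(1_\Omega f)=\int_\Omega f(x)K_x\,d\mu(x),\qquad f\in\hh .
\end{equation}
Its eigenvalues lie in $[0,1]$ and add up to $\mu(\Omega)$. Those close to $1$ count the degrees of freedom of $\hh$ inside $\Omega$, and those in $(\delta,1-\delta)$ form the \emph{plunge region}. Estimates for the plunge region that are explicit in both $\Omega$ and $\delta$ are available for the short-time Fourier transform \cite{MR}, for bandlimited functions \cite{KuLa,AHIM}, and for general kernels with off-diagonal decay \cite{MRSV}.

\subsection{The spectral profile under discretization}
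In computations, the integral in \eqref{eq_co} is replaced by a sum. If $\{K_\lambda\}_{\lambda\in\Lambda}$ is a frame of $\hh$ with canonical dual $\{K^{\mathrm d}_\lambda\}_{\lambda\in\Lambda}$, one works with the \emph{frame multiplier}
\begin{equation}\label{eq_fm}
M_{\Lambda,\Omega}f=\sum_{\lambda\in\Lambda\cap\Omega}f(\lambda)K^{\mathrm d}_\lambda .
\end{equation}
Marceca, Romero, Speckbacher and Valentini \cite{MRSV} asked whether the spectral behavior of $T_\Omega$ remains visible in $M_{\Lambda,\Omega}$. For Gabor frames with well-localized windows on fine lattices, and domains with regular boundary, they showed that both operators obey the same spectral deviation bounds. For general frames indexed by a lattice, their bounds involve the decay of the cross-Gram matrix of the frame and its dual.

In this article we compare the two spectra directly, and for every RKHS. We look for one set $\Lambda$, with about $R$ points per unit measure, that serves all domains in a family $\F$, such as all balls or all polytopes with a given number of faces. If $\F$ has Vapnik--Chervonenkis (VC) dimension $v$, we shall find such a set with
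\begin{equation}\label{eq_intro}
|\lambda_k(M_{\Lambda,\Omega})-\lambda_k(T_\Omega)|\le \tfrac14\,\lambda_k(T_\Omega)\big(1-\lambda_k(T_\Omega)\big)+C\,\frac{v\log R}{R},\qquad \Omega\in\F,\ k\ge1,
\end{equation}
as soon as $R/\log R$ exceeds an absolute multiple of $v$. Thus, the plunge region is reproduced eigenvalue by eigenvalue, down to a distance of order $v\log R/R$ from $0$ and $1$. The constant $C$ is absolute. In particular, it depends neither on the kernel nor on the size of $\Omega$.

\subsection{Relation to the Kadison--Singer problem}
Two special cases of our question are well known.

For $\F=\{X\}$, the task is to sample a continuous frame so as to obtain a nearly tight discrete one. Building on the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava \cite{MSS}, frames were obtained by Nitzan, Olevskii and Ulanovskii for Paley--Wiener spaces \cite{NOU} and by Freeman and Speegle in general \cite{FS}, and nearly tight frames by Bownik \cite{Bo}. These results concern the full frame operator, and do not compare its truncations with $T_\Omega$.

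If instead $\hh$ consists of the constant functions on a probability space, then $T_\Omega$ is the number $\mu(\Omega)$. The task is then to approximate the measures of all sets in $\F$ by their frequencies in a sample, and this is the subject of the Vapnik--Chervonenkis theorem and its relative versions \cite{VC,LLS}.

The methods behind the two cases do not combine directly. Applying the first one to a direct sum gives bounds that grow with the cardinality of $\F$. The second one rests on independent sampling, which leaves arbitrarily large holes when $X=\R^d$. Most of this article is devoted to an operator discrepancy theorem that covers both situations.

\section{Results}

\subsection{Setup}
Let $(X,\mu)$ be a $\sigma$-finite measure space and $\HH$ a separable Hilbert space. As in \cite{MRSV}, we allow vector-valued functions: $\hh\subset L^2(X,\HH)$ is a separable RKHS with evaluation maps $E_x\colon\hh\to\HH$ and kernel $K(x,y)=E_xE_y^*$. With $A_x=E_x^*E_x$ we have $T_\Omega=\int_\Omega A_x\,d\mu(x)$ and $T_X=I$.

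A \emph{sample} is an at most countable family $\Lambda$ of points of $X$, possibly with repetitions. Given an \emph{oversampling rate} $R$, we write
\[
S_{\Lambda,\Omega}=\frac1R\sum_{\lambda\in\Lambda\cap\Omega}A_\lambda,\qquad M_{\Lambda,\Omega}=S_{\Lambda,X}^{-1}S_{\Lambda,\Omega},
\]
which agrees with \eqref{eq_fm} in the scalar case. For $k\le\dim\hh$ we set
\begin{equation}\label{eq_minmax}
\lambda_k(M_{\Lambda,\Omega})=\sup_{\dim V=k}\ \inf_{0\ne f\in V}\frac{\langle S_{\Lambda,\Omega}f,f\rangle}{\langle S_{\Lambda,X}f,f\rangle},
\end{equation}
and define $\lambda_k(T_\Omega)$ in the same way from $\langle T_\Omega f,f\rangle/\|f\|^2$. These are the eigenvalues in decreasing order when $\#(\Lambda\cap\Omega)$, respectively $\mu(\Omega)$, is finite.

\subsection{Assumptions}
The \emph{VC dimension} of a family of sets is the largest size of a finite set all of whose subsets arise as intersections with members of the family. We assume:
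\begin{enumerate}[label={\bf[C\arabic*]},leftmargin=4em]
\item\label{C1} $\tr K(x,x)=1$ for every $x\in X$.
\item\label{C2} There is a countable family $\F_0$ of measurable sets, of VC dimension at most $v$, where $v\ge1$, such that each $1_\Omega$, $\Omega\in\F$, is the pointwise limit of a sequence of indicators of sets in $\F_0$.
\end{enumerate}

\noindent$\bullet$ Condition~\ref{C1} is the normalization of \cite{MRSV}. It can be arranged by a change of measure whenever $\tr K(x,x)<\infty$, and it gives $\tr T_\Omega=\mu(\Omega)$.

\noindent$\bullet$ Condition~\ref{C2} holds for the subsets of $\R^d$ described by Boolean combinations of $n$ polynomial inequalities of degree at most $n$, with $v$ depending only on $d$ and $n$; see \cite{Du}, and take rational coefficients for $\F_0$. The countable family only serves to avoid measurability questions.

\subsection{Main result}
For self-adjoint operators, $\pm A\le B$ means $-B\le A\le B$.

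\begin{theorem}\label{th_main}
There is an absolute constant $C$ with the following property. Assume Conditions~\ref{C1} and \ref{C2}, and let $\theta\in(0,\frac12]$, $\delta\in(0,1]$ and $R\ge2$ satisfy
\begin{equation}\label{eq_rate}
\frac{R}{\log R}\ge C\,\frac{v\log(1/\theta)}{\theta^2\delta}.
\end{equation}
Then there is a sample $\Lambda$ such that $\pm(S_{\Lambda,X}-I)\le\theta I$ and, for all $\Omega\in\F$ and all $k$,
\begin{gather}
\pm(S_{\Lambda,\Omega}-T_\Omega)\le\theta\,(T_\Omega+\delta I),\label{eq_op}\\
|\lambda_k(M_{\Lambda,\Omega})-\lambda_k(T_\Omega)|\le\theta\,\Big(\lambda_k(T_\Omega)\big(1-\lambda_k(T_\Omega)\big)+\delta\Big).\label{eq_eig}
\end{gather}
In fact, there is a random sample that has these properties almost surely and satisfies
\begin{equation}\label{eq_int}
\E\,\#(\Lambda\cap Y)\le2R\,\mu(Y)\qquad\text{for every measurable }Y\subset X.
\end{equation}
\end{theorem}

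For fixed $\theta$ and $\tau=1/\delta\geq 2$, a rate $R\simeq v\tau\log(v\tau)$ suffices. Proposition~\ref{prop_sharp} shows that this is optimal for $v\ge2$ and large $\tau$, that the power of $\theta$ in \eqref{eq_rate} cannot be lowered, and that finite VC dimension is necessary.

Smaller thresholds, and domains outside $\F$, are controlled in the mean. Here $R$ can be an absolute constant, since one may take $\F=\{X\}$, $\theta=\frac12$ and $\delta=1$.

\begin{corollary}\label{cor_mean}
Let $\Lambda$ be the random sample of Theorem~\ref{th_main}, and put $\tau(t)=\max\{\frac1t,\frac1{1-t}\}$. For every set $\Omega$ of finite measure and every $p\in(0,1]$,
\[
\E\sup_{0<t<1}\tau(t)^{-p}\,\big|\#\{k:\lambda_k(M_{\Lambda,\Omega})>t\}-\mu(\Omega)\big|\le10\tr\big[(T_\Omega-T_\Omega^2)^p\big].
\]
\end{corollary}

The spectral deviation estimates of \cite[Theorem~2.2 and Corollary~2.3]{MRSV} are proved by bounding the trace on the right. Hence they all hold in expectation for $M_{\Lambda,\Omega}$, with no information on the dual frame.

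\subsection{A uniform Kadison--Singer theorem}
Theorem~\ref{th_main} is deduced from the following finite statement.

\begin{theorem}\label{th_signs}
Let $\eps,\theta\in(0,\frac12]$, and let $A_1,\dots,A_m$ be positive operators on a Hilbert space with
\begin{equation}\label{eq_hyp}
\sum_{i=1}^mA_i\le I,\qquad\tr A_i\le\eps .
\end{equation}
Let $\F$ be a family of subsets of $\{1,\dots,m\}$ of VC dimension at most $v$, where $v\ge1$. Then there are signs $\sigma_i\in\{-1,1\}$ such that
\begin{equation}\label{eq_signs}
\pm\sum_{i\in F}\sigma_iA_i\le\theta\sum_{i\in F}A_i+C\,v\eps\log(1/\eps)\,\frac{\log(1/\theta)}{\theta}\,I,\qquad F\in\F,
\end{equation}
where $C$ is an absolute constant. In particular, for suitable signs,
\begin{equation}\label{eq_add}
\max_{F\in\F}\Big\|\sum_{i\in F}\sigma_iA_i\Big\|\le C'\sqrt{v\eps}\,\log(1/\eps).
\end{equation}
\end{theorem}

For a single set $F$, the bound $C\sqrt\eps$ is Weaver's form \cite{We} of the Kadison--Singer problem, proved in \cite{MSS} for rank one; see \cite{Br,Bo} for higher rank and \cite{AS,EJ,Ka} for recent proofs. We recover it up to a logarithm, and do not use it. For a general family, random signs give $C\sqrt{v\eps\log(2m)}$, which is useless in spaces of infinite volume. We are not aware of an earlier bound that is independent of $m$, of $\#\F$ and of the dimension of the space.

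\subsubsection{Method}
To produce signs we use the principle by which Guo, Fang and Lu \cite{GFL} proved the Koml\'os conjecture, in the form given by Karingula and Lovett \cite{KL}: it is enough to find a probability measure on the target convex set that is nearly invariant under the relevant translations. Akbas and Sra \cite{AS} have applied this principle to the Kadison--Singer problem, and the convex set of balanced coefficients was studied before by Reis and Rothvoss \cite{RR}.

The main new ingredient is Proposition~\ref{prop_main}. It implies that random coefficients satisfy \eqref{eq_signs} for all $F$ simultaneously, after one adds to the right-hand side a single correction $\sum_id_iA_i$ whose coefficients are small on average. We prove it by giving a short description of the dual test objects. That description never names a set $F$, which would cost $v\log m$ bits. It only approximates the product of $1_F$ with individual columns of a Gram matrix, at a cost independent of $m$.

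\subsubsection{Scope}
The samples that we obtain are not explicit and need not be lattices, so our results complement those of \cite{MRSV} on prescribed grids. In the present generality grids may fail altogether; see Section~\ref{sec_gabor}. We do not know whether the logarithm in \eqref{eq_add} can be removed.

\subsection{Organization}
Section~\ref{sec_prel} collects auxiliary lemmas. Section~\ref{sec_random} treats random coefficients, and Section~\ref{sec_signs} passes from these to signs and proves Theorem~\ref{th_signs}. Theorem~\ref{th_main}, Corollary~\ref{cor_mean} and the lower bounds are proved in Section~\ref{sec_main}. Section~\ref{sec_appl} contains applications.

\section{Preliminaries}\label{sec_prel}

\subsection{Notation}
The letters $C,c$, and the constants implied by $\lesssim$, denote positive absolute constants. Vectors in $\R^m$ are regarded as functions on $\{1,\dots,m\}$, and $e_1,\dots,e_m$ is the standard basis. Given $A_1,\dots,A_m$ and $\xi\in\R^m$, we write
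\[
A(\xi)=\sum_i\xi_iA_i,\qquad A_F(\xi)=\sum_{i\in F}\xi_iA_i,\qquad A_F=\sum_{i\in F}A_i .
\]

\subsection{Families of finite VC dimension}
By the covering theorem of Dudley and Haussler \cite{Du,Ha}, the indicators of a family of VC dimension at most $v$ have a $t$-net in $L^2(\nu)$ with at most $t^{-Cv}$ elements, for every probability measure $\nu$ on a finite set and every $t\le\frac12$. We need an unbiased version, obtained by the randomized telescoping of Rhee and Glynn \cite{RG}.

\begin{lemma}\label{lem_dict}
Let $\F$ be as in Theorem~\ref{th_signs}, let $p\in\R^m$ with $\|p\|_2\le1$, and let $l\ge1$ be an integer. There is a sequence $(\pi_\alpha)_{\alpha\ge1}$ in $\R^m$ such that, for each $F\in\F$, some random index $\alpha$ satisfies
\[
\E\,\pi_\alpha=1_Fp,\qquad\|\pi_\alpha-1_Fp\|_2\le2^{2-l},\qquad\E\log\alpha\lesssim vl .
\]
\end{lemma}

\begin{proof}
For $n\ge1$, fix a $2^{-n}$-net $\mathcal N_n$ of $\{1_Fp:F\in\F\}$ with at most $e^{Cvn}$ elements. List the vectors $x+2^r(x'-x'')$, with $x\in\mathcal N_l$, $x'\in\mathcal N_{l+r}$, $x''\in\mathcal N_{l+r-1}$, in order of increasing $r\ge1$. Those belonging to $r$ have $\log\alpha\lesssim v(l+r)$. Given $F$, let $x_n\in\mathcal N_n$ be closest to $1_Fp$, and choose $x_l+2^r(x_{l+r}-x_{l+r-1})$ with probability $2^{-r}$.
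\end{proof}

\subsection{Entropy}
We denote by $\Ent$ the Shannon entropy of a discrete random variable. Both parts of the next lemma are standard; for the second, compare \cite{RZ}.

\begin{lemma}\label{lem_ent}
\begin{enumerate}[label=(\roman*)]
\item If $N=(N_\alpha)$ is a random, finitely supported vector of integers on a countable index set, and $c_\alpha\ge1$, then $\Ent(N)\le\sum_\alpha c_\alpha\E|N_\alpha|+4\sum_\alpha e^{-c_\alpha}$.
\item If $\xi$ is uniform on $[-1,1]^m$ and $Y$ is a discrete random vector in $\R^m$, not necessarily independent of $\xi$, then $\E\langle\xi,Y\rangle\le\frac\beta2\E\|Y\|_2^2+\frac1\beta\Ent(Y)$ for every $\beta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Gibbs' inequality with the law proportional to $\exp(-\sum_\alpha c_\alpha|n_\alpha|)$, noting that $\log\sum_{n\in\Z}e^{-t|n|}\le4e^{-t}$ for $t\geq1$. For (ii), let $p(y)=\PP(Y=y)$. Then
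\[
\E\big[p(Y)e^{\beta\langle\xi,Y\rangle-\beta^2\|Y\|_2^2/2}\big]\le\sum_yp(y)\,\E e^{\beta\langle\xi,y\rangle-\beta^2\|y\|_2^2/2}\le1,
\]
and Jensen's inequality gives the claim.
\end{proof}

\subsection{Random rounding}
For $\omega$ uniform on $[0,\frac12]$, let $r_\omega(x)=\sgn(x)\lfloor|x|+\omega\rfloor$. This function is odd and nondecreasing, it vanishes for $|x|<\frac12$, and $|r_\omega(x)-x|<1$. Since $x\mapsto\E r_\omega(x)$ is $2$-Lipschitz,
\begin{equation}\label{eq_lip}
\E|r_\omega(x)-r_\omega(x')|\le2|x-x'|.
\end{equation}
On a sparse Poisson process, rounding almost commutes with summation.

\begin{lemma}\label{lem_poisson}
Let $(\chi_b)$ be a Poisson process on $\R$, independent of $\omega$, with finite even intensity $\nu$. If $\lambda=\int\min\{|x|,x^2\}\,d\nu\le1$, then
\[
\E\Big|r_\omega\Big(\sum_b\chi_b\Big)-\sum_br_\omega(\chi_b)\Big|\lesssim\lambda^{5/4}.
\]
\end{lemma}

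\begin{proof}
Assume $\lambda>0$ and put $\kappa=\lambda^{1/8}/3$. Let $W$ be the sum of the points with $|\chi_b|\le\kappa$, all of which are rounded to $0$, and let $N$ be the number of the other points. Then $W$ and $N$ are independent, and
\[
\E W^2\le\lambda,\qquad\E W^4\le3\lambda^2+\kappa^2\lambda\le4\lambda^{5/4},\qquad\E N\le\lambda/\kappa^2=9\lambda^{3/4}.
\]
If $N=0$, the error is $|r_\omega(W)|\le16W^4$. If $N=1$, its mean over $\omega$ is at most $2|W|$, by \eqref{eq_lip}. If $N\ge2$, it is at most $|W|+N+1$. The expected error is therefore at most $16\,\E W^4+2\,\E|W|\,\E N+2(\E N)^2\lesssim\lambda^{5/4}$.
\end{proof}

\subsection{Nearly invariant measures}
The following is \cite[Lemma~1.4]{KL}, a simplified form of the main idea of \cite{GFL}. It is stated there for finitely supported measures. The same proof works in general, and we recall it.

\begin{lemma}\label{lem_split}
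Let $\nu$ be a compactly supported probability measure on a finite-dimensional space, with barycenter $z_0$. Suppose that $\|\nu-\nu(\cdot-6u_i)\|\le\frac23$ in the total variation norm, for $i=1,\dots,m$. Then $z_0+\sum_i\sigma_iu_i\in\conv\supp\nu$ for some signs $\sigma_i$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $\nu^\pm$ be the translates of $\nu$ by $\pm3u_m$, and add one coordinate by setting
\[
\nu'=\tfrac12(\nu^+\vee\nu^-)\otimes\delta_0+\tfrac12(\nu^+\wedge\nu^-)\otimes\delta_1 .
\]
This probability measure has barycenter $(z_0,\beta)$ with $\beta\ge\frac13$. Sorting two numbers is a contraction in $\ell^1$, so $\nu'$ satisfies the hypothesis for the vectors $(u_i,0)$, $i<m$. Hence $(z,\beta)\in\conv\supp\nu'$ for some $z=z_0+\sum_{i<m}\sigma_iu_i$. If $(x,0)\in\supp\nu'$, one of the points $x\pm3u_m$ lies in $\supp\nu$, and if $(x,1)\in\supp\nu'$, both do. Therefore $z+tu_m\in\conv\supp\nu$ for all $t$ in an interval of radius $3\beta\ge1$, whose center has modulus at most $3(1-\beta)\le2$. This interval contains $1$ or $-1$.
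\end{proof}

\section{Random coefficients}\label{sec_random}

In this section and in Section~\ref{sec_density}, the Hilbert space is real and finite-dimensional, $A_i$ and $\F$ are as in Theorem~\ref{th_signs}, $\eps$ is smaller than a suitable absolute constant, and $\eps\le\theta\le\frac12$. We put
\[
\eta=v\eps\log(1/\eps)\,\frac{\log(1/\theta)}{\theta}\ \ge\ \eps .
\]
A \emph{configuration} is a finite list $\cc=(F_a,x_a)_a$ of sets $F_a\in\F$ and vectors $x_a$ such that
\begin{equation}\label{eq_conf}
\sum_a\langle A_ix_a,x_a\rangle\le1\quad\text{for all }i,\qquad\|\cc\|^2:=\sum_a\|x_a\|^2\le m/\eps .
\end{equation}
Its \emph{profile} is the vector $y\in[0,1]^m$ given by $y(i)=\sum_a1_{F_a}(i)\langle A_ix_a,x_a\rangle$.

\begin{proposition}\label{prop_main}
Let $\xi$ be uniform on $[-1,1]^m$. Let $\cc$ be a configuration that depends measurably on $\xi$ and takes finitely many values, and let $y$ be its profile. Then, for an absolute constant $C_0\ge1$,
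\[
\E\langle\xi,y\rangle\le C_0\big(\theta\,\E\|y\|_1+\eta\,\E\|\cc\|^2+\eps^5m\big).
\]
\end{proposition}

We shall replace $y$ by a random vector $Y$ that has almost the same mean and has small entropy, and then apply Lemma~\ref{lem_ent}(ii).

\subsection{Reduction to rank one}
Diagonalize $A_i=\sum_\kappa\alpha_{i\kappa}\,\phi_{i\kappa}\otimes\phi_{i\kappa}$, and let $g_i=\sum_\kappa\pm\sqrt{\alpha_{i\kappa}}\,\phi_{i\kappa}$, with fair signs independent of each other and of $\xi$. Then $\|g_i\|^2\le\eps$ and $\E\,g_i\otimes g_i=A_i$. Put
\[
G=I+\sum_ig_i\otimes g_i,\qquad u_i=G^{-1/2}g_i,\qquad p_j=(\langle u_j,u_i\rangle)_{i=1}^m .
\]
Thus $\|u_i\|^2\le\eps$, $\sum_iu_i\otimes u_i\le I$ and $\|p_j\|_2\le1$. We also set
\[
w_a(i)=\langle x_a,g_i\rangle=\langle G^{1/2}x_a,u_i\rangle,\qquad\tilde y=\sum_a1_{F_a}w_a^2,\qquad\mathcal E=\sum_a\|G^{1/2}x_a\|^2 .
\]
We have $\E G\le2I$, and $\E\langle x,g_i\rangle^4\le3\langle A_ix,x\rangle^2$ for every fixed $x$. Together with Minkowski's inequality and \eqref{eq_conf}, this gives
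\begin{equation}\label{eq_moments}
\E[\tilde y\mid\xi]=y,\qquad\E[\tilde y(i)^2\mid\xi]\le3y(i),\qquad\E\,\mathcal E\le2\,\E\|\cc\|^2\le2m/\eps .
\end{equation}

\subsection{A greedy expansion}
Let $\D=\{2^n:n\in\Z\}$. The next lemma is a version of matching pursuit \cite{MZ} with dyadic step sizes.

\begin{lemma}\label{lem_greedy}
Let $x$ be a vector and $w=(\langle x,u_i\rangle)_i$. For $s\in\D$ there are integers $n_s\ge0$, vanishing for large $s$, and vectors $z_s=\frac s\eps\sum_{l=1}^{n_s}\pm p_{j(s,l)}$ such that
\[
\Big\|w-\sum_{t\ge s}z_t\Big\|_\infty<s,\qquad\sum_ss^2n_s\le\eps\|x\|^2,\qquad\sum_s\|z_s\|_2^2\le3\|x\|^2 .
\]
\end{lemma}

\begin{proof}
Start with the residual $\varrho=x$ and run through $s\in\D$ in decreasing order, beginning above $\|w\|_\infty$. At stage $s$, as long as $|\langle\varrho,u_j\rangle|\ge s$ for some $j$, subtract $\frac s\eps\sgn(\langle\varrho,u_j\rangle)u_j$ from $\varrho$. Each step lowers $\|\varrho\|^2$ by at least $s^2/\eps$. Let $n_s$ be the number of steps, $x_s$ the sum of the vectors subtracted, and $z_s=(\langle x_s,u_i\rangle)_i$. The first two claims follow, and the first one gives $\|z_s\|_\infty\le3s$. Hence
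\[
\|z_s\|_2^2\le\|x_s\|^2=\frac s\eps\sum_l\pm z_s(j(s,l))\le\frac{3s^2n_s}\eps .\qedhere
\]
\end{proof}

We apply the lemma to each $G^{1/2}x_a$ and call the result $n_{a,s}$, $z_{a,s}$. Define
\[
L_a(i)=w_a(i)^2+\sum_sz_{a,s}(i)^2,\qquad J=\Big\{i:\sum_aL_a(i)>\eps^{-11}\Big\}.
\]
Since $\sum_{a,i}L_a(i)\le4\mathcal E$, we get from \eqref{eq_moments} and the Cauchy--Schwarz inequality that
\begin{equation}\label{eq_J}
\E\,\#J\le8\eps^{10}m,\qquad\E\sum_{i\in J}\tilde y(i)\le(3m\,\E\,\#J)^{1/2}\le5\eps^5m .
\end{equation}

\subsection{Quantization}
Let $\omega=(\omega_k)_{k\ge0}$ be independent and uniform on $[0,\frac12]$, and independent of $\xi$ and $g$. Put $r_k(x)=8^{-k}r_{\omega_k}(8^kx)$, acting on vectors coordinatewise. For each $a$ and $s\in\D$, define
\begin{equation}\label{eq_rec}
\zeta_k^{a,s}=s^{-1}1_{F_a}z_{a,2^ks},\qquad q_k^{a,s}=r_k\big(q_{k+1}^{a,s}+\zeta_k^{a,s}\big)\in8^{-k}\Z^m,\qquad k\ge0 .
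\end{equation}
The recursion runs downwards, starting with $q_k^{a,s}=0$ for all $k$ so large that $\zeta_j^{a,s}=0$ for $j\geq k$. It sums the greedy expansion from the large scales down to $s$, and the rounding keeps each partial sum sparse.

\begin{lemma}\label{lem_q}
We have $\|q_0^{a,s}-s^{-1}1_{F_a}w_a\|_\infty\le3$ and, for all $i$ and $k$,
\begin{equation}\label{eq_load}
\sum_ss^2\big(|q_k^{a,s}(i)|+\zeta_k^{a,s}(i)^2\big)\le C^{k+1}L_a(i).
\end{equation}
\end{lemma}

\begin{proof}
We fix $a$ and $i\in F_a$ and drop them from the notation; for $i\notin F_a$ there is nothing to prove. Let $V_k=\sum_{j\ge k}\zeta_j^s$. Adding up the rounding errors gives
\[
|q_k^s-V_k|\le\tfrac87\,8^{-k},\qquad|q_{k+1}^s+\zeta_k^s-V_k|\le\tfrac17\,8^{-k}.
\]
As $|V_0-w/s|<1$, the first claim follows. Suppose now that $q_k^s\ne0$. Then $|V_k|\ge(\frac12-\frac17)8^{-k}\geq\frac138^{-k}$, and so $|q_k^s|\le5|V_k|$. By Lemma~\ref{lem_greedy} at the scale $s'=2^{-3k-4}s$,
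\[
|V_k|\le\alpha_s+\beta_s+\tfrac1{16}8^{-k},\qquad\alpha_s=\frac{|w|}s,\qquad\beta_s=\frac1s\sum_{s'\le t<2^ks}|z_t| .
\]
Therefore $\max\{\alpha_s,\beta_s\}\ge8^{-k-1}$ and $|V_k|\le3\max\{\alpha_s,\beta_s\}$. In all cases,
\[
|q_k^s|\le15\,\alpha_s1_{\{\alpha_s\ge8^{-k-1}\}}+15\cdot8^{k+1}\beta_s^2 .
\]
Summing a geometric series, $\sum_ss^2\alpha_s1_{\{\alpha_s\ge8^{-k-1}\}}\le2\cdot8^{k+1}w^2$. By Cauchy--Schwarz, $\sum_ss^2\beta_s^2\le(4k+4)^2\sum_tz_t^2$. Finally, $\sum_ss^2(\zeta_k^s)^2=\sum_tz_t^2$.
\end{proof}

Next, we recover $1_{F_a}w_a^2$ from the integer vectors $q_0^{a,s}$. Let $n=\lceil9/\theta\rceil$ and $\gamma(q)=q^21_{\{|q|>3\}}$, and define on $\Z^2$
\[
\psi(q,q')=\big(\gamma(q)-4\gamma(q')\big)\,1_{\{|q|\le3n,\ |q'|\le n\}} .
\]
Note that $\psi(-q,-q')=\psi(q,q')$, $\psi(0,0)=0$ and $|\psi|\lesssim\eps^{-2}$.

\begin{lemma}\label{lem_tele}
Fix $a$ and $i$, and put $W=1_{F_a}(i)w_a(i)$ and $\psi_s=\psi(q_0^{a,s}(i),q_0^{a,2s}(i))$. Then $\psi_s=0$ unless $1\le|W|/s\le3n$, and
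\[
\Big|\sum_ss^2\psi_s-W^2\Big|\lesssim\theta W^2,\qquad\sum_ss^2\psi_s^2\lesssim\log(1/\theta)\,W^2 .
\]
\end{lemma}

\begin{proof}
Write $q_s=q_0^{a,s}(i)$. We have $|q_s-W/s|\le3$, and hence $|q_s-2q_{2s}|\le9$. This gives the claim on the support and the bound $|\psi_s|\lesssim|W|/s$, from which the second estimate follows. It also shows that $|q_{2s}|\le n$ implies $|q_s|\le3n$, while $|q_{2s}|>n$ implies $|q_s|>n$.

For the first estimate we may assume $W\ne0$. Let $s_*$ be the largest $s$ with $|q_s|>n$. Then
\[
\sum_ss^2\psi_s=\sum_{s\ge s_*}\big(s^2\gamma(q_s)-(2s)^2\gamma(q_{2s})\big)=(s_*q_{s_*})^2,
\]
and $|s_*q_{s_*}-W|\le3s_*\le3|W|/(n-3)$.
\end{proof}

\subsection{A sample of small entropy}
The pair $(\cc,g)$ takes finitely many values. So there is a fixed finite set $\D_0\subset\D$ containing all scales at which some $\psi_s$ can be nonzero, and the vectors in \eqref{eq_rec} with $s\in\D_0\cup2\D_0$ vanish for all $k$ larger than a fixed $k_0$.

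Given $\xi$, $g$ and $\omega$, form a random list $\mathcal B$ that contains each pair $(a,s)$, $s\in\D_0$, a Poisson number of times, with mean $s^2$ and independently. For an entry $b=(a,s)$ we write $q_k^b=q_k^{a,s}$, $\zeta_k^b=\zeta_k^{a,s}$ and $\bar q_k^{\,b}=q_k^{a,2s}$. Define
\[
Y(i)=1_{J^c}(i)\sum_{b\in\mathcal B}\psi\big(q_0^b(i),\bar q_0^{\,b}(i)\big).
\]

\begin{lemma}\label{lem_code}
$\Ent(Y\mid g,\omega)\lesssim v\eps\log(1/\eps)\,\E\|\cc\|^2+\eps^9m$.
\end{lemma}

\begin{proof}
We construct finitely many random integer vectors which, together with $g$ and $\omega$, determine $Y$, and we bound their entropies by Lemma~\ref{lem_ent}(i). The first of them is $1_J$. By \eqref{eq_J}, taking $c_\alpha=10\log(1/\eps)$, its entropy is $\lesssim\eps^9m$.

\smallskip\noindent{\bf Step 1} \emph{(Hashing)}.
We group the entries of $\mathcal B$ at random and with random signs, as in \cite{CCF}. Give each entry $b$ a fair sign $\sigma_b$ and a uniform point $h_b\in[0,1)$, independently of everything else. Let
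\[
B=\lceil\eps^{-200}\rceil,\qquad B_k=B^{k+1},
\]
and let $\mathcal U_k$ be the partition of $[0,1)$ into $B_k$ equal intervals. For $U\in\mathcal U_k$ put
\[
Q_k(U)=1_{J^c}\sum_{h_b\in U}\sigma_bq_k^b,\qquad Z_k(U)=\sum_{h_b\in U}\sigma_b\zeta_k^b,\qquad
Q_k^+(U)=\sum_{\substack{U'\in\mathcal U_{k+1}\\U'\subset U}}Q_{k+1}(U').
\]
We shall describe $Q_k$ in terms of $Q_{k+1}$, for $k=k_0,\dots,0$.

\smallskip\noindent{\bf Step 2} \emph{(Description of $Z_k$)}.
By Lemma~\ref{lem_greedy}, each $Z_k(U)$ is a sum of terms $\pm2^k\eps^{-1}1_Fp_j$ with $F\in\F$. The total number $\mathcal M_k$ of these terms, over all $U\in\mathcal U_k$, satisfies
\begin{equation}\label{eq_terms}
\E\,\mathcal M_k\le\E\sum_{a,s}s^2n_{a,2^ks}\le2\cdot4^{-k}\eps\,\E\|\cc\|^2\le2\cdot4^{-k}m .
\end{equation}
Apply Lemma~\ref{lem_dict} to each $p_j$ with $l=\lceil\log_2B_k\rceil$. The resulting sequences $(\pi_{j,\alpha})_\alpha$ depend only on $g$ and $k$. In every term, replace $1_Fp_j$ by its random approximation $\pi_{j,\alpha}$, independently for different terms. This turns $Z_k(U)$ into
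\[
\widehat Z_k(U)=2^k\eps^{-1}\sum_{j,\alpha}N_k(U,j,\alpha)\,\pi_{j,\alpha},
\]
with integer coefficients. With the weights $c_{(U,j,\alpha)}=2\log(\alpha B_k)$ we obtain
\begin{equation}\label{eq_entN}
\Ent(N_k)\lesssim v\log B_k\;\E\,\mathcal M_k+m/B_k .
\end{equation}
The errors made in the replacements are conditionally independent and centered. Hence $\E\sum_U\|\widehat Z_k(U)-Z_k(U)\|_2^2\le32\,m\eps^{-2}B_k^{-2}$, and by Cauchy--Schwarz
\begin{equation}\label{eq_noise}
\E\sum_U\|\widehat Z_k(U)-Z_k(U)\|_1\le6\,m\eps^{-1}B_k^{-1/2}.
\end{equation}

\smallskip\noindent{\bf Step 3} \emph{(Description of $Q_k$)}.
Consider the integer vector $\Delta_k$ with $mB_k$ entries given by
\[
\Delta_k(U)=8^k\Big(Q_k(U)-1_{J^c}\,r_k\big(Q_k^+(U)+\widehat Z_k(U)\big)\Big).
\]
The vectors $Q_k^+$, $Z_k$ and $\widehat Z_k$ do not involve $\omega_k$. By \eqref{eq_lip} and \eqref{eq_noise}, replacing $\widehat Z_k$ by $Z_k$ changes $\E\|\Delta_k\|_1$ by at most $12\cdot8^km\eps^{-1}B_k^{-1/2}\le mB_k^{-1/8}$. After this replacement, \eqref{eq_rec} shows that the entry at $U$ and $i\notin J$ equals
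\[
\sum_{h_b\in U}r_{\omega_k}(\chi_b)-r_{\omega_k}\Big(\sum_{h_b\in U}\chi_b\Big),\qquad\chi_b=8^k\sigma_b\big(q_{k+1}^b(i)+\zeta_k^b(i)\big).
\]
Conditionally on $\xi$, $g$ and $(\omega_j)_{j>k}$, the points $\chi_b$ with $h_b\in U$ form a Poisson process with even intensity, independent of $\omega_k$. We use $\min\{|x+x'|,(x+x')^2\}\le2|x|+4x'^2$, together with \eqref{eq_load} and $i\notin J$, to bound the parameter of Lemma~\ref{lem_poisson}:
\[
\lambda\le C^{k+1}\eps^{-11}B_k^{-1}\le B_k^{-9/10}.
\]
So each entry has expected modulus $\lesssim B_k^{-9/8}$, and $\E\|\Delta_k\|_1\lesssim mB_k^{-1/8}$. With the constant weight $2\log B_k$,
\begin{equation}\label{eq_entD}
\Ent(\Delta_k)\lesssim mB_k^{-1/8}\log B_k .
\end{equation}
Given $g$, $\omega$ and $J$, the vectors $N_k$ and $\Delta_k$, $k\le k_0$, determine successively $Q_{k_0},\dots,Q_0$.

We repeat Steps 2 and 3 with $(a,2s)$ in place of $(a,s)$, keeping the same $\sigma_b$ and $h_b$. The estimates remain valid because $s^2\le(2s)^2$. This describes $\bar Q_0(U)=1_{J^c}\sum_{h_b\in U}\sigma_b\bar q_0^{\,b}$ at the same cost.

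\smallskip\noindent{\bf Step 4} \emph{(Description of $Y$)}.
Put $\Delta(i)=Y(i)-\sum_{U\in\mathcal U_0}\psi\big(Q_0(U)(i),\bar Q_0(U)(i)\big)$, which vanishes on $J$. For $i\notin J$ and $U\in\mathcal U_0$, let $N$ count the entries with $h_b\in U$ and $(q_0^b(i),\bar q_0^{\,b}(i))\ne(0,0)$. These pairs consist of integers, so \eqref{eq_load} shows that $N$ is conditionally Poisson with mean $\lesssim\eps^{-11}/B$. Since $\psi$ is even, the interval $U$ contributes nothing to $\Delta(i)$ when $N\le1$, and in general it contributes $\lesssim\eps^{-2}N(N-1)$. Hence $\E\|\Delta\|_1\lesssim m\eps^{-24}/B$, and $\Delta$ satisfies \eqref{eq_entD} with $k=0$.

The lemma follows by adding the entropies and summing \eqref{eq_entN} and \eqref{eq_entD} over $k$, with the help of \eqref{eq_terms} and $\log B_k\lesssim(k+1)\log(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
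By Lemma~\ref{lem_tele} and the formulas for the mean and variance of a Poisson sum,
\[
\big|\E[Y(i)\mid\xi,g,\omega]-1_{J^c}(i)\tilde y(i)\big|\lesssim\theta\tilde y(i),\qquad\E[Y(i)^2\mid\xi,g,\omega]\lesssim\tilde y(i)^2+\log(1/\theta)\tilde y(i).
\]
In view of \eqref{eq_moments} and \eqref{eq_J}, this gives
\[
\E\langle\xi,y\rangle=\E\langle\xi,\tilde y\rangle\le\E\langle\xi,Y\rangle+C\theta\,\E\|y\|_1+5\eps^5m,\qquad\E\|Y\|_2^2\lesssim\log(1/\theta)\,\E\|y\|_1 .
\]
Since $\xi$ is independent of $(g,\omega)$, we can apply Lemma~\ref{lem_ent}(ii) conditionally on $(g,\omega)$. We take $\beta=\theta/\log(1/\theta)\ge\eps^2$ and conclude by Lemma~\ref{lem_code}.
\end{proof}

\section{From random coefficients to signs}\label{sec_signs}

\subsection{A density that is regular on average}\label{sec_density}

\begin{proposition}\label{prop_density}
There are $d,b\in[0,\infty)^m$ with $\|d\|_1\lesssim\eps^4m$ and $\|b\|_1\lesssim\eps^2m$, and an even probability density $f$ supported in $[-1,1]^m$, such that
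\begin{gather}
\pm A_F(\xi)\le C\theta A_F+C\eta I+A(d),\qquad\xi\in\supp f,\ F\in\F,\label{eq_supp}\\
\|f(\cdot+he_i)-f\|_{L^1}\le h\,(1+b_i),\qquad0<h<1,\ 1\le i\le m.\label{eq_shift}
\end{gather}
\end{proposition}

\begin{proof}
Let $\xi$ be uniform on $\mathcal Q=[-1,1]^m$.

\smallskip\noindent{\bf Step 1} \emph{(Duality)}.
Define
\[
\Phi(\xi)=\min\big\{\|d\|_1:\ d\ge0,\ A_F(\xi)\le C_0\theta A_F+C_0\eta I+A(d)\text{ for all }F\in\F\big\}.
\]
This semidefinite program is strictly feasible, as $d=(1,\dots,1)$ shows. Its dual variables are positive operators $Z_F$ with $\sum_F\tr(Z_FA_i)\le1$ for all $i$. Writing them as sums of operators $x_a\otimes x_a$, we find by strong duality that
\[
\Phi(\xi)=\sup_\cc\big(\langle\xi,y\rangle-C_0\theta\|y\|_1-C_0\eta\|\cc\|^2\big).
\]
The supremum may be taken over configurations, because the expression is negative when $\|\cc\|^2>m/\eps$. The expression is $1$-Lipschitz in $\xi$ for the $\ell^1$ norm. So, up to an arbitrarily small error, the supremum is attained by a configuration that is constant on each cell of a fine partition of $\mathcal Q$. Proposition~\ref{prop_main} gives $\E\Phi(\xi)\le C_0\eps^5m$.

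\smallskip\noindent{\bf Step 2} \emph{(One correction for many coefficients)}.
For $N\in\N_0^m$, consider the closed, convex, symmetric set
\[
\mathcal K_N=\big\{\xi\in\R^m:\ \pm A_F(\xi)\le C_0\theta A_F+(C_0\eta+\eps)I+\eps A(N)\text{ for all }F\in\F\big\}.
\]
Add the minimizers for $\xi$ and $-\xi$, and round the sum down to $\eps\Z^m$. Since $\sum_iA_i\le I$, this yields an $N$ with $\xi\in\mathcal K_N$ and $\eps\|N\|_1\le\Phi(\xi)+\Phi(-\xi)$. Let $N(\xi)$ be the first such vector in a fixed enumeration. Then $\E\|N\|_1\lesssim\eps^4m$, and $\Ent(N)\lesssim\eps^3m$ by Lemma~\ref{lem_ent}(i). Hence some value $N^*$ satisfies
\[
\|N^*\|_1-\log\PP(N=N^*)\le a:=C\eps^3m .
\]
We take $d=\eps N^*$ and $\mathcal K=\mathcal K_{N^*}$, so that $\PP(\xi\in\mathcal K)\ge e^{-a}$.

\smallskip\noindent{\bf Step 3} \emph{(Smoothing)}.
Let $D$ be the $\ell^\infty$ distance to $\mathcal K$. It is even and convex, and $\|\nabla D\|_1\le1$ almost everywhere. If $D(\xi)\le\theta$, then \eqref{eq_supp} holds, because $\pm A_F(\xi')\le\|\xi'\|_\infty A_F$ for every $\xi'$.

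Put $V(t)=\PP(D(\xi)\le t)$, $n=\lceil a\rceil$ and $\kappa=\theta/n$. Since $e^{-a}\le V\le1$, there is $t\in\{0,\kappa,\dots,\theta-\kappa\}$ with $V(t+\kappa)\le e^{a/n}V(t)$. Let $f$ be the probability density proportional to
\[
1_{\mathcal Q}\cdot\min\{1,(t+\kappa-D)_+/\kappa\},
\]
and let $b_i$ be the integral of $|\partial_if|$ over the interior of $\mathcal Q$. Then
\[
\|b\|_1\le\frac{V(t+\kappa)-V(t)}{\kappa V(t)}\le\frac{2a}\theta\lesssim\eps^2m .
\]
The density $f$ is even and log-concave. By Pr\'ekopa's theorem \cite{Pr}, so are its marginals, which are therefore nonincreasing on $[0,1]$. Thus $\int_{|\xi_i|>1-h}f\le h$. The left-hand side of \eqref{eq_shift} is at most this integral plus $hb_i$.
\end{proof}

\subsection{Weighted estimates}
Lemma~\ref{lem_split} requires a bound for every coordinate, whereas Proposition~\ref{prop_density} controls only averages. As in \cite{GFL}, we bridge the gap by convex separation, and for this we need a weighted version. We keep the standing assumptions, now with $\theta\ge2\eps$. A pair $(G,t)$, consisting of a positive operator and a vector in $\R^m$, is called \emph{admissible} if there is an even probability density $f$, supported in $[-1,1]^m$, such that
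\begin{equation}\label{eq_adm}
\pm A_F(\xi)\le C_1\theta A_F+G\quad(\xi\in\supp f,\ F\in\F),\qquad\|f(\cdot+he_i)-f\|_{L^1}\le ht_i\quad(0<h<1).
\end{equation}

\begin{proposition}\label{prop_weights}
There are absolute constants $C_1,C_2$ with the following property. For every positive operator $\rho$ and every $w\in[0,\infty)^m$ with $\tr\rho+\|w\|_1=1$, some admissible pair satisfies $\tr(\rho G)\le C_2\eta$ and $\langle w,t\rangle\le2$.
\end{proposition}

\begin{proof}
{\bf Step 1} \emph{(Levels)}.
Put $\tilde w_i=w_i+\tr(\rho A_i)+1/m$, so that $\sum_i\tilde w_i\le2$. For $\ell\in\Z$ let $J_\ell=\{i:\eps^{\ell+1}<\tilde w_i\le\eps^\ell\}$. We only consider the nonempty levels. They satisfy
\begin{equation}\label{eq_levels}
\sum_\ell\eps^\ell\,\#J_\ell\le2/\eps .
\end{equation}
Let $P_\ell$ be the spectral projection of $\rho$ for $[\eps^{\ell+1},\infty)$, let $P_\ell^\perp=I-P_\ell$, and define
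\[
H_\ell=P_\ell A_{J_\ell}P_\ell+P_\ell(I+\eps^{1-\ell}\rho)^{-1}.
\]
This operator is invertible on the range of $P_\ell$. On that space, the operators $H_\ell^{-1/2}P_\ell A_iP_\ell H_\ell^{-1/2}$, $i\in J_\ell$, add up to at most the identity, and each has trace at most
\[
\tr\big((I+\eps^{1-\ell}\rho)A_i\big)\le2\eps .
\]
We apply Proposition~\ref{prop_density} to them, with $2\eps$ in place of $\eps$. We obtain $d^\ell$, $b^\ell$ and a density $f_\ell$ on $[-1,1]^{J_\ell}$, on whose support
\begin{equation}\label{eq_comp}
\pm P_\ell A_{F\cap J_\ell}(\xi)P_\ell\le C\theta P_\ell A_{F\cap J_\ell}P_\ell+C\eta H_\ell+P_\ell A(d^\ell)P_\ell .
\end{equation}
(If $P_\ell=0$, take the uniform density and $d^\ell=b^\ell=0$.)

\smallskip\noindent{\bf Step 2} \emph{(Removing the projections)}.
Write $|x|^2=\langle A_{F\cap J_\ell}x,x\rangle$ and $W=A_{F\cap J_\ell}(\xi)$. As $\|\xi\|_\infty\le1$, we have $|\langle Wx,x'\rangle|\le|x|\,|x'|$. Therefore
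\[
|\langle Wx,x\rangle-\langle WP_\ell x,P_\ell x\rangle|\le\theta|x|^2+\tfrac2\theta|P_\ell^\perp x|^2,\qquad|P_\ell x|^2\le2|x|^2+2|P_\ell^\perp x|^2 .
\]
Combined with \eqref{eq_comp}, this gives $\pm W\le C_1\theta A_{F\cap J_\ell}+G_\ell$, where
\[
G_\ell=C\eta H_\ell+P_\ell A(d^\ell)P_\ell+\tfrac C\theta P_\ell^\perp A_{J_\ell}P_\ell^\perp .
\]
Let $G=\sum_\ell G_\ell$, and $t_i=1+b_i^\ell$ for $i\in J_\ell$. The product of the densities $f_\ell$ shows that $(G,t)$ is admissible.

\smallskip\noindent{\bf Step 3} \emph{(Estimates)}.
By \eqref{eq_levels}, $\langle w,t\rangle\le1+\sum_\ell\eps^\ell\|b^\ell\|_1\le1+C\eps\le2$. For every $r>0$,
\[
\sum_{\ell:\,\eps^{\ell+1}\le r}\frac1{1+\eps^{1-\ell}r}\le\sum_{j\ge0}\min\{1,\eps^{j-2}\}\le4 .
\]
As $P_\ell$ commutes with $\rho$, it follows that $\sum_\ell\tr(\rho H_\ell)\le\sum_i\tr(\rho A_i)+4\tr\rho\le5$. Using \eqref{eq_levels} again,
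\begin{gather*}
\sum_\ell\tr\big(\rho P_\ell A(d^\ell)P_\ell\big)\le\sum_\ell\eps^\ell\|d^\ell\|_1\lesssim\eps^3,\\
\sum_\ell\tr\big(\rho P_\ell^\perp A_{J_\ell}P_\ell^\perp\big)\le\sum_\ell\eps^{\ell+1}\cdot\eps\,\#J_\ell\le2\eps .
\end{gather*}
Since $\eps/\theta\lesssim\eta$, we conclude that $\tr(\rho G)\lesssim\eta$.
\end{proof}

\subsection{Proof of the discrepancy theorem}

\begin{proof}[Proof of Theorem~\ref{th_signs}]
There are finitely many choices of signs, so by compressing to larger and larger subspaces we may assume that the space is finite-dimensional. We may also regard it as a real space, which at most doubles $\eps$. The claim is trivial if $\eps$ is bounded below or $\theta<2\eps$, because then $\eta\gtrsim1$. Finally, it suffices to prove \eqref{eq_signs} with $C\theta$ as the first coefficient, since $\theta$ can then be rescaled. So we may work under the assumptions of Proposition~\ref{prop_weights}.

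The convex hull of the points $(G/(C_2\eta),t)$, with $(G,t)$ admissible, meets the open convex set
\[
\{(G',t'):\ G'<4I,\ t'_i<4\text{ for all }i\}.
\]
Otherwise, a nonzero functional $(\rho,w)$ would separate the two sets. Being bounded above on the second, it has $\rho\ge0$ and $w\ge0$, and we normalize it by $\tr\rho+\|w\|_1=1$. It would then be at least $4$ on the first set, while Proposition~\ref{prop_weights} provides a point where it is at most $3$.

Thus there are finitely many admissible pairs $(G_j,t_j)$, with densities $f_j$, and convex weights $\alpha_j$, such that $\bar G=\sum_j\alpha_jG_j\le4C_2\eta I$ and all entries of $\sum_j\alpha_jt_j$ are at most $4$. The measure
\[
\nu=\sum_j\alpha_j\,(f_j\,d\xi)\otimes\delta_{G_j}
\]
has barycenter $(0,\bar G)$ and is supported in the convex set
\[
\{(\xi,G):\ \pm A_F(\xi)\le C_1\theta A_F+G\text{ for all }F\in\F\}.
\]
By \eqref{eq_adm} with $h=\frac16$, Lemma~\ref{lem_split} applies to the vectors $(e_i/36,0)$. Hence this set contains $(\sigma/36,\bar G)$ for some $\sigma\in\{-1,1\}^m$, which proves \eqref{eq_signs}. For \eqref{eq_add}, take $\theta=\sqrt{v\eps}\log(1/\eps)$ if this is at most $\frac12$; otherwise the bound is trivial.
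\end{proof}

\section{Discretization of concentration operators}\label{sec_main}

\subsection{Proof of the main result}
We start from a very dense sample and halve it repeatedly. This scheme is classical in discrepancy theory \cite{MWW} and is also used in \cite{NOU,FS,Bo}.

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $\emptyset=X_0\subset X_1\subset\cdots$ be sets of finite measure that exhaust $X$. Let $\mathcal G$ consist of the sets $\Omega\cap X_n$ and $\Omega^c\cap X_n$ with $\Omega\in\F_0\cup\{X\}$ and $n\ge1$. This family is countable. By Sauer's lemma it has at most $4(k+1)(ek/v)^v$ traces on $k\ge v$ points, so its VC dimension is $\lesssim v$. Put $\theta_k=c\,\theta\,2^{-k/4}$, with $c$ chosen so that $\sum_{k\ge0}\theta_k\le\theta/8$.

\smallskip\noindent{\bf Step 1} \emph{(A dense sample)}.
Let $Y_n=X_n\smallsetminus X_{n-1}$. Draw $\lfloor2^{k_n}R\mu(Y_n)\rfloor$ independent points from the normalized restriction of $\mu$ to $Y_n$, and give each the weight $2^{-k_n}/R$. As $k_n\to\infty$, the weighted sum of the operators $A_x$ over the points in $\Omega$ converges in probability to $T_{\Omega\cap Y_n}$, in norm and uniformly over $\Omega\in\mathcal G$. Indeed, approximating $x\mapsto A_x$ by simple functions in $L^1(Y_n)$, with values in the trace class, reduces this to the scalar theorem of \cite{VC}.

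Choose $k_n$ so that the error exceeds $2^{-n}\theta_0\delta$ with probability at most $2^{-n-1}$. We condition on the event, of probability at least $\frac12$, that this happens for no $n$. We obtain a weighted sample in which each set $Y$ has expected weight at most $2\mu(Y)$. Its weighted sums $S_\Omega$ satisfy $\|S_\Omega-T_\Omega\|\le\theta_0\delta$ for all $\Omega\in\mathcal G$.

\smallskip\noindent{\bf Step 2} \emph{(Halving)}.
Fix $n$ and keep only the points in $X_n$. For $k=\max_{j\le n}k_j,\dots,1$ we do the following. Apply Theorem~\ref{th_signs}, with the family induced by $\mathcal G$ and the parameter $\theta_k$, to the operators $2^{-k-1}R^{-1}A_x$ at the points of weight $2^{-k}/R$. This is allowed as long as the current sum satisfies $S_{X_n}\le2I$. Multiply all the signs by one independent fair sign. Then double the weight of the points with positive sign, and delete those with negative sign. By \eqref{eq_rate}, the new sums $S'_\Omega$ satisfy
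\[
\pm(S'_\Omega-S_\Omega)\le\theta_kS_\Omega+\frac{Cv\,(k+1)^2\log R\,\log(1/\theta)}{2^kR\,\theta_k}\,I\le\theta_k(S_\Omega+\delta I).
\]
Hence, at every stage, $S_\Omega+\delta I$ lies between $\prod_{k\geq0}(1-\theta_k)$ and $\prod_{k\geq0}(1+\theta_k)$ times $T_\Omega+\delta I$. That is,
\begin{equation}\label{eq_quarter}
\pm(S_\Omega-T_\Omega)\le\tfrac\theta4(T_\Omega+\delta I)
\end{equation}
for all $\Omega\in\mathcal G$ contained in $X_n$. In particular $S_{X_n}\le2I$ throughout. At the end all remaining points have weight $1/R$, and a point of $Y_j$, $j\le n$, has survived with conditional probability $2^{-k_j}$.

\smallskip\noindent{\bf Step 3} \emph{(Passage to the limit)}.
The set of survivors is a random element of $\{0,1\}^{\N}$. Let $n\to\infty$ along a subsequence for which the conditional probabilities of all cylinder sets, given the dense sample, converge weakly in $L^2$. The limits are consistent and define a random subfamily $\Lambda$ with the same survival probabilities, which gives \eqref{eq_int}. For a fixed $\Omega\in\mathcal G$, the inequality \eqref{eq_quarter} involves finitely many points, so it holds almost surely for $S_{\Lambda,\Omega}$. As $\mathcal G$ is countable, it holds almost surely for all of $\mathcal G$. By monotone and then dominated convergence of the quadratic forms, it extends to $X$, to all $\Omega\in\F$, and to their complements. This proves \eqref{eq_op} and $\pm(S_{\Lambda,X}-I)\le\frac\theta2I$.

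\smallskip\noindent{\bf Step 4} \emph{(Eigenvalues)}.
Let $\|f\|=1$ and $t=\langle T_\Omega f,f\rangle$. Write $\langle S_{\Lambda,\Omega}f,f\rangle=t+e$ and $\langle S_{\Lambda,\Omega^c}f,f\rangle=1-t+e'$. Then $|e|\le\frac\theta4(t+\delta)$, $|e'|\le\frac\theta4(1-t+\delta)$ and $1+e+e'\ge\frac34$. So
\[
\Big|\frac{\langle S_{\Lambda,\Omega}f,f\rangle}{\langle S_{\Lambda,X}f,f\rangle}-t\Big|=\frac{|(1-t)e-te'|}{1+e+e'}\le\theta\big(t(1-t)+\delta\big).
\]
The functions $t\mapsto t\pm\theta(t(1-t)+\delta)$ are increasing on $[0,1]$, and \eqref{eq_eig} follows from \eqref{eq_minmax}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_mean}]
Let $(\phi_k)$ be an orthonormal basis of eigenvectors of $T_\Omega$, with eigenvalues $\lambda_k$. Let $\Pi$ be the projection onto the span of those with $\lambda_k>\frac12$, and let $n_0$ be its rank. Put $G=\Pi^\perp S_{\Lambda,\Omega}\Pi^\perp$ and $G'=\Pi S_{\Lambda,\Omega^c}\Pi$.

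Recall that $S_{\Lambda,X}\ge\frac12I$. The quotient in \eqref{eq_minmax} is at most $t$ on the spectral subspace of $\operatorname{ran}\Pi^\perp$ where $G\le t/2$. It is larger than $t$ on the spectral subspace of $\operatorname{ran}\Pi$ where $G'<(1-t)/2$. Consequently,
\[
\big|\#\{k:\lambda_k(M_{\Lambda,\Omega})>t\}-n_0\big|\le(2\tau(t))^p\big(\tr G^p+\tr (G')^p\big).
\]
By concavity, $\tr G^p\le\sum_k\langle G\phi_k,\phi_k\rangle^p$, and similarly for $G'$. Moreover, \eqref{eq_int} gives $\E S_{\Lambda,Y}\le2T_Y$ for all $Y$. By Jensen's inequality,
\[
\E\big(\tr G^p+\tr (G')^p\big)\le\sum_k\big(2\min\{\lambda_k,1-\lambda_k\}\big)^p\le4\tr\big[(T_\Omega-T_\Omega^2)^p\big].
\]
Finally, $|n_0-\mu(\Omega)|\le\sum_k\min\{\lambda_k,1-\lambda_k\}\le2\tr[(T_\Omega-T_\Omega^2)^p]$.
\end{proof}

\subsection{Optimality}
We say that the rate $R$ is \emph{sufficient} for a given space and family if some sample satisfies \eqref{eq_op} and $\pm(S_{\Lambda,X}-I)\le\theta I$.

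\begin{proposition}\label{prop_sharp}
Let $\theta\in(0,\frac12]$.
\begin{enumerate}[label=(\roman*)]
\item If $\F$ has VC dimension at least $n$ and $\delta\le\frac14$, there is a space carried by $n$ points of $X$ for which every sufficient rate satisfies $R\ge n/4$.
\item For $v\ge2$ and $\delta\le\delta_0(v)$, there are a space and a family of VC dimension at most $v$ for which every sufficient rate satisfies $R\gtrsim v\delta^{-1}\log(1/\delta)$.
\item If $R<1/(16\theta^2)$, there is a space for which $R$ is not sufficient, even with $\F=\{X\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii), let $\hh$ be the constants on a finite probability space. Then $\#\Lambda\le2R$, and \eqref{eq_op} forces $\Lambda$ to meet every $\Omega\in\F$ with $\mu(\Omega)>\delta$. For (i), take the uniform measure on $n$ points on which $\F$ has all possible traces, and test with the set of unsampled points. For (ii), use the lower bound of Koml\'os, Pach and Woeginger \cite{KPW}: for some such space and some family of VC dimension at most $v$, one needs $\gtrsim v\delta^{-1}\log(1/\delta)$ points to meet all members of measure at least $2\delta$.

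For (iii), let $X$ be the set of pairs $i<j$ in $\{1,\dots,n\}$, with $n\ge4R$, and let $\mu$ be uniform with total mass $n-1$. Identify $\hh$ with the vectors of $\R^n$ with zero sum, through $f(i,j)=(f_i-f_j)/\sqrt2$. Condition~\ref{C1} holds, and taking traces gives $\#\Lambda\ge R(n-1)/2$. If a pair occurs $k\ge1$ times in $\Lambda$, the two corresponding entries of the $n\times n$ matrix of $S_{\Lambda,X}-I$, extended by zero on the constants, have modulus $\frac k{2R}-\frac1n\ge\frac k{4R}$. Computing the Hilbert--Schmidt norm, we get $\theta^2(n-1)\ge\#\Lambda/(8R^2)\ge(n-1)/(16R)$.
\end{proof}

\section{Examples and applications}\label{sec_appl}

Below, $\F_n$ denotes the family of bounded sets, in the relevant Euclidean space, that are Boolean combinations of $n$ polynomial inequalities of degree at most $n$.

\subsection{Gabor multipliers with arbitrary windows}\label{sec_gabor}
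Let $\pi(x,\xi)g(t)=g(t-x)e^{2\pi i\xi t}$, and let
\[
A_\Omega^gf=\int_\Omega\langle f,\pi(z)g\rangle\,\pi(z)g\,dz
\]
be the time-frequency localization operator of \cite{Da}. For $\|g\|_2=1$ it is unitarily equivalent to the concentration operator on the range of the short-time Fourier transform, which satisfies \ref{C1} with the Lebesgue measure. Theorem~\ref{th_main} with $\theta=\frac14$ gives the following.

\begin{corollary}\label{cor_gabor}
Let $\tau\ge2$ and $R=C_{d,n}\,\tau\log\tau$, with $C_{d,n}$ sufficiently large. For every $g\in L^2(\R^d)$ with $\|g\|_2=1$, there is a locally finite sample $\Lambda$ in $\R^{2d}$ such that $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a frame with bounds $\frac34R$ and $\frac54R$, and its Gabor multipliers satisfy
\[
|\lambda_k(M_{\Lambda,\Omega})-\lambda_k(A^g_\Omega)|\le\tfrac14\Big(\lambda_k(A^g_\Omega)\big(1-\lambda_k(A^g_\Omega)\big)+\tfrac1\tau\Big),\qquad\Omega\in\F_n,\ k\ge1 .
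\]
\end{corollary}

The rate does not depend on the window. No such statement holds for the grids $N^{-1}\Z^{2d}$: an upper frame bound on such a grid forces $\sum_{j\in\Z^d}|g(t-j/N)|^2$ to be essentially bounded, so an unbounded window gives a frame for no $N$. Since Theorem~\ref{th_main} allows vector-valued functions, the corollary also holds for the mixed-state localization operators considered in \cite{MRSV}.

\subsection{Fourier concentration operators}
Let $\Sigma\subset\R^d$ have finite positive measure, and let $\hh$ be the space of square-integrable functions with Fourier transform supported on $\Sigma$. The set $\Sigma$ may be unbounded or irregular, and the kernel may decay very slowly. Condition~\ref{C1} holds with $d\mu=|\Sigma|\,dx$. By \eqref{eq_eig}, there is a sample of intensity at most $C_{d,n}|\Sigma|\,\tau\log\tau$ such that
\[
\mathcal P_{2t}(M_{\Lambda,\Omega})\le\mathcal P_t(T_\Omega)\le\mathcal P_{t/2}(M_{\Lambda,\Omega}),\qquad\Omega\in\F_n,\quad\tfrac1\tau\le t\le\tfrac12,
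\]
where $\mathcal P_t$ counts the eigenvalues in $(t,1-t)$. In this range of thresholds, upper and lower bounds for the plunge region, such as those of \cite{KuLa,AHIM}, pass to the discrete operators. The existence of exponential frames with bounds comparable to $|\Sigma|$ is the theorem of \cite{NOU}; the control of all the truncations is the additional information.

\subsection{Continuous frames}
Let $(\varphi_x)_{x\in X}$ be a continuous Parseval frame of unit vectors in a separable Hilbert space. The range of $f\mapsto\langle f,\varphi_\cdot\rangle$ satisfies \ref{C1}. So Theorem~\ref{th_main} strengthens the discretization theorems of \cite{FS,Bo} for such frames: the sampled frame approximates all partial frame operators $\int_\Omega\varphi_x\otimes\varphi_x\,d\mu(x)$, $\Omega\in\F$. This covers continuous wavelet transforms with any admissible wavelet, and weighted Bergman spaces on the disk. In these examples the volume of balls grows exponentially, whereas the estimates of \cite{MRSV} assume polynomial growth of the neighborhoods of $\Omega$.

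\end{document}
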